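\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{The Limits of Thermo-emf in Bipolar Semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermo-emf of a bipolar semiconductor depends on recombination and on the electron and hole conductances of the contacts, which are rarely known. We find the exact set of values that it takes when these quantities are arbitrary. The temperature difference, doping profile, Debye radius and degree of degeneracy are not restricted. The set is an interval, and its ends are reached when pairs recombine only at the cold contact and the hot contact transmits one type of carrier. For nondegenerate carriers we obtain sharp bounds that do not involve the doping, and explicit formulas in the quasineutral case.
\end{abstract}
\maketitle

\section*{Introduction}

Gurevich, Titov, Logvinov and Lyubimov showed that the thermo-emf of a bipolar semiconductor is not a property of the bulk alone~\cite{GTLL}. Their formula holds for a small temperature difference, identical contacts and no recombination. It also contains contact conductances whose values, as they pointed out, are unknown. The purpose of the present paper is to remove these three restrictions, and to determine exactly what can be said about the thermo-emf without knowing the conductances or the recombination law.

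We first recall why the question does not arise with one type of carrier. A sample occupies the layer $-a\le x\le a$. It touches a heater of temperature $T_1$ at $x=-a$ and a cooler of temperature $T_2<T_1$ at $x=a$. Temperature is measured in energy units, and $\Delta T=T_1-T_2$. The circuit is open and the thermoelectric power of the metal leads is neglected. The thermo-emf is $V=U_2-U_1$, where $U_1$ and $U_2$ are the voltages of the hot and cold leads.

Let $\psi_n$ be the electron Fermi level divided by $-e$, with $e>0$. The electron current is $j_n=-\sigma_n(\psi_n'+\alpha_nT')$, where $\sigma_n$ is the conductivity, $\alpha_n$ is the thermoelectric power, and a prime denotes $d/dx$. Since $j_n=0$, no voltage drops across the contacts and
\begin{equation}
V=\int_{-a}^{a}\alpha_n\theta\,dx,\qquad \theta=-T'.
\label{uni}
\end{equation}
Neither the mobility nor the contact conductance appears, however large $\Delta T$ is. With two types of carrier, electrons and holes can flow together at zero total current, and this argument fails.

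\section{Bipolar semiconductors. Linear approach}

If electrons and holes share one Fermi level, a small temperature difference produces the textbook emf~\cite{Anselm}
\begin{equation}
V=\frac{\sigma_n\alpha_n+\sigma_p\alpha_p}{\sigma_n+\sigma_p}\,\Delta T .
\label{text}
\end{equation}
Without recombination the level splits in two, and Ref.~\cite{GTLL} gives
\begin{equation}
V=\frac{\xi_n\alpha_n+\xi_p\alpha_p}{\xi_n+\xi_p}\,\Delta T ,
\label{gtll}
\end{equation}
where $\xi_n$ and $\xi_p$ are the electron and hole conductances of a contact.

The linear theory has since been extended to finite bulk and surface recombination~\cite{G02}, to band bending at the contacts~\cite{Konin07}, to graphene~\cite{FA}, and to a heated $p$-$n$ junction~\cite{PS}. Barriers that block minority carriers have been used to suppress the bipolar loss of thermopower~\cite{BS,Burke}. Beyond the linear regime there are analytical results for particular situations~\cite{Tauc,Konin11} and numerical studies of particular devices~\cite{Span,Bakan,Wais}.

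The known limits on the thermopower assume a common Fermi level. They are the Goldsmid--Sharp estimate of its peak value~\cite{GS} and the bound of Tomczak \emph{et al.}~\cite{Tomczak},
\begin{equation}
e|\alpha|\le \varepsilon_g/T+5/2 ,
\label{tom}
\end{equation}
for a Fermi level inside the gap $\varepsilon_g$ and an energy-independent scattering time.

These results leave the range of $V$ undetermined. When recombination is slow, the splitting of the levels is of order $\varepsilon_g\Delta T/T$. Linearization requires it to be small compared with $T$, which for silicon at room temperature means $\Delta T\ll7$~K. At larger $\Delta T$ the coefficients $\alpha_n$ and $\alpha_p$ depend on the nonequilibrium concentrations, and through them on the contacts, the recombination and the space charge. We shall see that integrating Eq.~(\ref{gtll}) or (\ref{tom}) over temperature with equilibrium coefficients does not give a valid bound.

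\section{Nonequilibrium carriers at a finite temperature difference}

Let electrons, holes and phonons have a common continuous temperature $T(x)$ with $\theta\ge0$. As in Ref.~\cite{GTLL}, we regard it as given, but it need not be linear. The self-consistent case is treated in Appendix~\ref{appT}. The properties of the sample may be any bounded, piecewise continuous functions of $x$, so junctions and heterostructures are included.

The partial currents are $j_{n,p}=-\sigma_{n,p}(\psi_{n,p}'+\alpha_{n,p}T')$, where the Fermi quasilevels $\psi_{n,p}$ are expressed as voltages and coincide in equilibrium. In an open circuit $j_p=-j_n=eF$, where $F$ is the flux of pairs. With $\varphi$ the electric potential and $\epsilon>0$ the permittivity, put
\[
\zeta_p=e(\psi_p-\varphi),\qquad \zeta_n=e(\varphi-\psi_n),\qquad
\delta=\zeta_n+\zeta_p,\qquad D=-e\epsilon\varphi',
\]
\[
s_p=e\alpha_p,\qquad s_n=-e\alpha_n,\qquad f_{n,p}=e^2F/\sigma_{n,p}.
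\]
The quantities $\zeta_{n,p}$ differ from the chemical potentials $\mu_{n,p}$, measured from the band edges, by given functions of $x$. The splitting of the quasilevels is $\delta=\mu_n+\mu_p+\varepsilon_g$. The transport, Poisson and continuity equations become
\begin{equation}
\zeta_p'=\frac{D}{\epsilon}+s_p\theta-f_p,\qquad
\zeta_n'=-\frac{D}{\epsilon}+s_n\theta-f_n,\qquad
D'=4\pi e\rho,\qquad F'=-R .
\label{sys}
\end{equation}
Here $\rho$ is the charge density and $R$ is the net recombination rate. The conductivities may depend on the state in any way, provided they are positive. We make three assumptions.

(a) The function $\rho(\zeta_p,\zeta_n,x)$ is smooth in $\zeta_{n,p}$, nondecreasing in $\zeta_p$ and nonincreasing in $\zeta_n$. This is true for any doping and any degree of degeneracy.

(b) For $i=n,p$ the function $s_i(\zeta_i,x)$ satisfies
\begin{equation}
s_i\ge0,\qquad -1/T\le\partial s_i/\partial\zeta_i\le0 .
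\label{slope}
\end{equation}
This holds for Fermi statistics with a transport function $E^\nu$, $\nu>0$. Indeed, $s$ is then the mean of $z=(E-\mu)/T$ with the weight $E^\nu\cosh^{-2}(z/2)$, $E>0$. The mean is positive because the first factor increases and the second is even in $z$. Differentiating at fixed $z$, and then at fixed $E$, gives
\[
T\,\partial s/\partial\mu=\mathrm{cov}(z,\nu T/E)=\mathrm{cov}\bigl(z,\tanh(z/2)\bigr)-1 .
\]
The first covariance is negative and the second is positive, which proves (\ref{slope}).

(c) The rate $R$ has the sign of $\delta$ or is zero. This covers band-to-band, Auger and Shockley--Read recombination in local balance with the lattice.

We label the hot and cold contacts by $k=1,2$. The barrier heights fix the constants $\beta_k=e(U_k-\varphi)$ at the two boundaries, so that
\begin{equation}
eV=\beta_2-\beta_1-\int_{-a}^{a}\frac{D}{\epsilon}\,dx .
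\label{VD}
\end{equation}
The currents $\xi_n(\psi_n-U_k)$ and $\xi_p(\psi_p-U_k)$ entering the metal add up to zero. Let $w_k=\xi_n/(\xi_n+\xi_p)$ at contact $k$, and let $\delta_k$ be the splitting there. The boundary conditions are
\begin{equation}
\zeta_p=\beta_k+w_k\delta_k,\qquad \zeta_n=-\beta_k+(1-w_k)\delta_k ,
\label{bc}
\end{equation}
\begin{equation}
F(-a)=-\Gamma_1\delta_1,\qquad F(a)=\Gamma_2\delta_2 .
\label{bcF}
\end{equation}
The coefficient $\Gamma_k\ge0$ describes recombination at the surface and through the metal. For nonlinear contacts $w_k\in[0,1]$ and $\Gamma_k$ depend on the state, which does not affect the bounds below. We assume that recombination is possible somewhere, since otherwise the number of pairs would be fixed by the history of the sample.

We shall call $T(x)$, $\epsilon$, $\rho$, $s_{n,p}$ and $\beta_{1,2}$ the \emph{sample}, and $\sigma_{n,p}$, $R$, $w_{1,2}$ and $\Gamma_{1,2}$ the \emph{kinetics}.

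Whatever the kinetics, every stationary state satisfies
\begin{equation}
F(x)\ge0,\qquad \delta_1\le0\le\delta_2 .
\label{signs}
\end{equation}
To show this, add the first two equations of (\ref{sys}):
\begin{equation}
\delta'=(s_n+s_p)\theta-f_n-f_p .
\label{split}
\end{equation}
Suppose that $F<0$ on some interval, and take the interval to be maximal. By (\ref{split}), $\delta$ increases on it. At its left end there are two possibilities. Either $x=-a$ and $F(-a)<0$, so that $\delta_1>0$, or $F$ falls from zero, so that $R>0$ at points arbitrarily close to that end. In both cases $\delta>0$ on the whole interval, and hence $F'\le0$. The interval therefore reaches $x=a$ with $F(a)<0$ and $\delta_2>0$, contrary to (\ref{bcF}). Thus $F\ge0$.

Now suppose that $\delta_1>0$. Then $F(-a)=0$ and $\Gamma_1=0$. As long as $\delta>0$ we have $F'\le0$, so $F$ stays zero and $\delta$ cannot decrease. It follows that $\delta>0$ and $F=0$ in the entire sample, with $R=0$ and $\Gamma_2=0$. This means that there is no recombination anywhere, which was excluded. The same argument, run from the cold end, rules out $\delta_2<0$.

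Integrating $\psi_p'$ or $\psi_n'$ across the sample and using (\ref{bc}), we obtain two exact expressions for the emf:
\begin{align}
eV&=\int s_p\theta\,dx-\int f_p\,dx-w_2\delta_2+w_1\delta_1,\label{Vp}\\
eV&=-\int s_n\theta\,dx+\int f_n\,dx+(1-w_2)\delta_2-(1-w_1)\delta_1 .\label{Vn}
\end{align}
Integrals without limits are taken from $-a$ to $a$. When $F=0$, the combination of these with weights $1-w_1$ and $w_1$ is
\begin{equation}
V=\int\bigl[w_1\alpha_n+(1-w_1)\alpha_p\bigr]\theta\,dx+(w_1-w_2)\,\delta_2/e .
\label{gen}
\end{equation}
This extends Eq.~(\ref{gtll}) to unequal contacts and any $\Delta T$. For arbitrary $F$, the signs (\ref{signs}) give
\begin{equation}
\int\alpha_n\theta\,dx\le V\le\int\alpha_p\theta\,dx .
\label{first}
\end{equation}
These inequalities do not yet solve the problem, because $\alpha_{n,p}$ are evaluated in the unknown state.

\section{Limits of the thermo-emf}

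Consider the special kinetics $R=0$, $\Gamma_1=0$, $\Gamma_2>0$, $w_1=w$, in which recombination occurs only at the cold contact. Then $F=0$ and $\delta_2=0$, and the problem reduces to
\begin{equation}
\begin{gathered}
\zeta_p'=D/\epsilon+s_p\theta,\qquad \zeta_n'=-D/\epsilon+s_n\theta,\qquad D'=4\pi e\rho,\\
\zeta_p(a)=-\zeta_n(a)=\beta_2,\qquad
(1-w)\bigl[\zeta_p(-a)-\beta_1\bigr]=w\bigl[\zeta_n(-a)+\beta_1\bigr].
\end{gathered}
\label{ref}
\end{equation}
For each $w\in[0,1]$ this problem has exactly one solution, and its emf is continuous in $w$ (Appendix~\ref{appE}). Denote the emf by $V_+$ for $w=0$, when the hot contact transmits only holes, and by $V_-$ for $w=1$, when it transmits only electrons. Both numbers are determined by the sample alone. We shall prove that they bound the emf of every other state.

Take any stationary state of the same sample, with any kinetics. Let $u$, $v$ and $d$ be its values of $\zeta_p$, $\zeta_n$ and $D$ minus those of the state $w=0$. Subtracting the two sets of equations gives
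\begin{equation}
u'=\frac{d}{\epsilon}-g_pu-f_p,\qquad
v'=-\frac{d}{\epsilon}-g_nv-f_n,\qquad
d'=c_pu-c_nv .
\label{diff}
\end{equation}
Nothing has been linearized here. The coefficients $g_i$ are the difference quotients of $-\theta s_i$ between the two states, and $c_p$ and $-c_n$ are those of $4\pi e\rho$. By assumptions (a) and (b), they are bounded and
\begin{equation}
c_{n,p}\ge0,\qquad 0\le g_{n,p}\le\theta/T .
\label{coef}
\end{equation}
The boundary values are $u(-a)=w_1\delta_1$, $u(a)=w_2\delta_2$ and $v(a)=(1-w_2)\delta_2$.

Introduce weights $\lambda_p$, $\lambda_n$ and $\chi$ through the adjoint problem
\begin{equation}
\begin{gathered}
\lambda_p'=g_p\lambda_p-c_p\chi,\qquad
\lambda_n'=g_n\lambda_n+c_n\chi,\qquad
\epsilon\chi'=1-\lambda_p+\lambda_n,\\
\chi(-a)=\chi(a)=0,\qquad\lambda_n(-a)=0 .
\end{gathered}
\label{adj}
\end{equation}
Equations (\ref{diff}) and (\ref{adj}) give
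\[
(\lambda_pu+\lambda_nv+\chi d)'=d/\epsilon-\lambda_pf_p-\lambda_nf_n .
\]
By (\ref{VD}), the integral of $d/\epsilon$ is $e(V_+-V)$. We thus obtain the sum rule
\begin{equation}
\begin{split}
e(V_+-V)={}&\int(\lambda_pf_p+\lambda_nf_n)\,dx
+\bigl[w_2\lambda_p(a)+(1-w_2)\lambda_n(a)\bigr]\delta_2\\
&-w_1\lambda_p(-a)\,\delta_1 .
\end{split}
\label{sum}
\end{equation}
Its usefulness rests on the following fact, proved in Appendix~\ref{appW}. For any coefficients obeying (\ref{coef}), problem (\ref{adj}) has a unique solution, and
\begin{equation}
\lambda_n(x)\ge0,\qquad \lambda_p(x)\ge T_2/T(x),\qquad \lambda_p(-a)\le1 .
\label{weights}
\end{equation}
Together with (\ref{signs}), this makes every term of (\ref{sum}) nonnegative, and
\begin{equation}
e(V_+-V)\ge T_2\left[\int\frac{e^2F}{\sigma_pT}\,dx+\frac{w_2\delta_2}{T_2}+\frac{w_1|\delta_1|}{T_1}\right]\ge0 .
\label{loss}
\end{equation}

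The problem is unchanged if we exchange $n$ with $p$, replace $w_k$ by $1-w_k$, and reverse the signs of $D$, $\rho$, $\beta_k$ and $V$. Applying (\ref{loss}) to the transformed problem gives $V\ge V_-$. We arrive at the main result: \emph{for a given sample, the set of values of the thermo-emf over all kinetics is exactly the interval}
\begin{equation}
V_-\le V\le V_+ .
\label{main}
\end{equation}
The ends are attained by construction, and the states (\ref{ref}) with $0<w<1$ supply every intermediate value. For these intermediate states the hot contact conducts both carriers while $\Gamma_1=0$. This is the idealization of a weakly conducting contact made in Ref.~\cite{GTLL}. The two ends do not require it.

The proof did not assume that the stationary state is unique, and (\ref{main}) holds for each one. Inequality (\ref{loss}) also shows what an optimal structure must look like. Any pair flux, and any jump of the hole quasilevel at either contact, makes $V$ strictly smaller than $V_+$.

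The length of the interval follows from (\ref{sum}) applied to the state $w=1$. Let $\delta_*=-\delta_1$ in that state. Then $e(V_+-V_-)=\lambda_p(-a)\delta_*$, and (\ref{weights}) gives
\begin{equation}
\frac{T_2}{T_1}\,\delta_*\le e(V_+-V_-)\le\delta_* .
\label{width}
\end{equation}

\section{Thermo-emf of a nondegenerate semiconductor}
\label{secN}

Let the carriers be nondegenerate, so that $s_i=q_i-\mu_i/T$. Here $q_i=r_i+5/2$ for a scattering time proportional to $E^{r_i}$. Let $\varepsilon_g$ and $q_{n,p}$ be constants, and put $q=q_n+q_p$. The doping and the Debye radius remain arbitrary for the moment.

Now $s_n+s_p=q+(\varepsilon_g-\delta)/T$, and Eq.~(\ref{split}) takes the form
\begin{equation}
\left[\frac{\delta-\varepsilon_g}{T}+q\ln T\right]'=-\frac{f_n+f_p}{T}\le0 .
\label{inv}
\end{equation}
Integrating from the cold end, where $\delta_2\ge0$, we find
\begin{equation}
\delta(x)\ge\delta_c\bigl(T(x)\bigr),\qquad
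\delta_c(T)=-\varepsilon_g\left(\frac{T}{T_2}-1\right)-qT\ln\frac{T}{T_2}.
\label{dc}
\end{equation}
Equality holds for all the states (\ref{ref}). Hence
\begin{equation}
\delta_*=\varepsilon_g\left(\frac{T_1}{T_2}-1\right)+qT_1\ln\frac{T_1}{T_2},
\label{star}
\end{equation}
and the limits (\ref{width}) depend neither on the doping nor on the barrier heights. The first term of (\ref{star}) is familiar as the reversible voltage of a thermoradiative cell~\cite{Strandberg}, in which a hot diode exchanges pairs with a cold reservoir by radiation.

Neither side of (\ref{width}) can be improved. Take a uniform sample much thinner than the Debye radius, so that $\rho$ may be set to zero. Then (\ref{adj}) gives $\lambda_n=0$ and $\lambda_p=\bar T/T$, where $\bar T=2a/\int T^{-1}dx$. Therefore $e(V_+-V_-)=\bar T\delta_*/T_1$, and a suitable temperature profile puts $\bar T$ anywhere between $T_2$ and $T_1$.

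In the opposite, quasineutral case the Poisson equation is replaced by $n-p=N(x)$, where $N$ is the net donor concentration, and the limits can be found directly. Let $N_{c,v}\propto T^{3/2}$ be the effective densities of states and $n_i$ the intrinsic concentration. Since $np=N_cN_v\exp[(\delta-\varepsilon_g)/T]$, inequality (\ref{dc}) reads
\[
np\ge n_i^2(T_2)\,(T/T_2)^{3-q}.
\]
At fixed $N$ both $n$ and $p$ increase with $np$. Both $s_p=q_p+\ln(N_v/p)$ and $s_n=q_n+\ln(N_c/n)$ are thus largest, at every point, when $\delta=\delta_c$. Substituting these largest values into (\ref{first}), we obtain $V_-\le V\le V_+$ with
\begin{equation}
eV_+=\int\left[q_p+\ln\frac{N_v}{p_c}\right]\theta\,dx,\qquad
eV_-=eV_+-\delta_*,
\label{qn}
\end{equation}
\[
p_c=\left[\frac{N^2}{4}+n_i^2(T_2)\left(\frac{T}{T_2}\right)^{3-q}\right]^{1/2}-\frac N2 .
\]
The second formula in (\ref{qn}) follows from (\ref{split}) with $F=0$. According to (\ref{gen}), recombination at the cold contact alone gives $V=wV_-+(1-w)V_+$, so the whole interval is again filled.

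For uniform doping, the integral (\ref{qn}) runs over $T$ and does not depend on the temperature profile. In an intrinsic semiconductor $s_p-s_n$ is constant, and
\begin{equation}
eV_\pm=\pm\frac{\delta_*}{2}+\frac{\Delta T}{2}\left(q_p-q_n+\ln\frac{N_v}{N_c}\right).
\label{intr}
\end{equation}

Finally, we allow the doping to vary as well, with any Debye radius. Suppose that $\mu_{n,p}\le-\eta T$ throughout the sample, for some $\eta\ge0$. Then $s_i\ge q_i+\eta$, while (\ref{dc}) gives $\int(s_n+s_p)\theta\,dx\le\delta_*$. Inequalities (\ref{first}) now yield
\begin{equation}
-\delta_*+(q_p+\eta)\Delta T\le eV\le\delta_*-(q_n+\eta)\Delta T .
\label{univ}
\end{equation}
These bounds are sharp whenever $2\eta\le\varepsilon_g/T_2$. The upper one is attained by the state $w=0$ of a quasineutral sample whose donors are distributed so that $\mu_n=-\eta T$ everywhere. The lower one is attained by the state $w=1$ of the corresponding acceptor-doped sample.

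\section*{Conclusion}

The unknown contact conductances and recombination rates can move the thermo-emf over the interval (\ref{main}) and no further. Its ends are found from problem (\ref{ref}), which contains no mobilities, lifetimes or conductances. For nondegenerate carriers, $e|V|<\delta_*$ for every doping profile.

For a uniform quasineutral sample at small $\Delta T$, the interval is $[\alpha_n\Delta T,\alpha_p\Delta T]$, and it contains both (\ref{text}) and (\ref{gtll}). At finite $\Delta T$ it is wider than the linear theory suggests. Integrating Eq.~(\ref{gtll}) with equilibrium thermoelectric powers and varying $\xi_n/\xi_p$ gives a range of $eV$ of length $\varepsilon_g\ln(T_1/T_2)+q\Delta T$. The true length is $\delta_*$. For $\varepsilon_g=1.1$~eV, $q=4$, $T_2=300$~K and $T_1=600$~K, these are $0.87$~eV and $1.24$~eV, and the latter exceeds the gap.

Likewise, for $\eta=0$, $q_{n,p}=5/2$ and $\Delta T\to0$, the bound (\ref{univ}) reduces to (\ref{tom}), now without the assumption of a common Fermi level. At finite $\Delta T$ the attainable emf exceeds the integral of (\ref{tom}). The reason is that the cold contact holds the product $np$ in the hot region far below its equilibrium value, which raises both $\alpha_p$ and $|\alpha_n|$.

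The results concern an open circuit, one-dimensional transport and a monotonic temperature. They do not cover a junction heated in the middle~\cite{PS}, and they say nothing about output power. Reaching the limits in practice requires that pair generation in the hot region be negligible, a condition that becomes harder to meet as $\Delta T$ grows. The bounds themselves hold for any generation rate.

\appendix
\section{Positivity of the weights}
\label{appW}

We use an elementary case of Kamke's comparison principle~\cite{Smith}. Let $X'=MX+h$, where $M(x)$ is bounded and has nonnegative off-diagonal entries, and $h\ge0$. If $X(x_0)\ge0$, then $X\ge0$ for $x\ge x_0$, and any component that is positive at $x_0$ stays positive. To see this, multiply $X$ by $e^{Kx}$ with $K$ large. All entries of the matrix become nonnegative, and so do all terms of the iteration series.

For $X=(\lambda_p-1,-\lambda_n,-\chi)$, Eqs.~(\ref{adj}) read
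\begin{equation}
X_1'=g_pX_1+c_pX_3+g_p,\qquad
X_2'=g_nX_2+c_nX_3,\qquad
\epsilon X_3'=X_1+X_2 ,
\label{X}
\end{equation}
and the principle applies. The homogeneous solution that starts from $(1,0,0)$ has $X_3(a)>0$. Hence, for $\chi(-a)=0$ and any prescribed $\lambda_n(-a)=b$, exactly one value of $\lambda_p(-a)$ gives $\chi(a)=0$. This solution is an affine function of $b$, and problem (\ref{adj}) is the case $b=0$.

Consider a maximal interval on which $\chi<0$, and suppose that $\lambda_n\ge0$ at its left end. There $\chi$ falls from zero, so $\lambda_p\ge1+\lambda_n\ge1$ at that end. Inside the interval $\lambda_p'\ge g_p\lambda_p$. Therefore
\begin{equation}
\lambda_p\ge1\quad\text{on the whole interval.}
\label{neg}
\end{equation}

Now take $b>0$ and suppose that $\lambda_n$ has a first zero $x_0$. The function $\lambda_n\exp(-\int^xg_n)$ can decrease only where $\chi<0$. So there are points with $\chi<0$ arbitrarily close to $x_0$ on its left, and (\ref{neg}) applies to them. By continuity $\lambda_p(x_0)\ge1$ and $\chi(x_0)\le0$, that is, $X(x_0)\ge0$.

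It follows that $X\ge0$ on $[x_0,a]$, and $X_3$ does not decrease there. Since $X_3(a)=0$, we have $\chi=0$ and hence $\lambda_n=0$ on $[x_0,a]$. Thus $\lambda_n\ge0$ everywhere for each $b>0$, and by continuity for $b=0$.

Next we bound $\lambda_p$ from below, with $b=0$. Where $\chi<0$, (\ref{neg}) applies. On an interval where $\chi$ vanishes identically, $\lambda_p=1+\lambda_n\ge1$. On a maximal interval where $\chi>0$, the function $\chi$ falls to zero at the right end $x_r$, so $\lambda_p(x_r)\ge1$. Inside that interval $\lambda_p'\le g_p\lambda_p$, and (\ref{coef}) gives
\[
\lambda_p(x)\ge\exp\left(-\int_x^{x_r}\frac{\theta}{T}\,dx\right)=\frac{T(x_r)}{T(x)}\ge\frac{T_2}{T(x)} .
\]
The intervals of these three types are dense in the sample, so the bound holds everywhere.

Finally, if $\lambda_p(-a)>1$, then $X(-a)\ge0$ with $X_1>0$. This gives $X_3(a)>0$, contrary to $\chi(a)=0$. All of (\ref{weights}) is proved.

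\section{States without a pair flux}
\label{appE}

We first show that problem (\ref{ref}) has at most one solution. The difference of two solutions obeys (\ref{diff}) with $f_{n,p}=0$ and $u(a)=v(a)=0$. If $d(a)=0$, it vanishes. Otherwise we may take $d(a)<0$. The comparison principle applies to $(u,-v,-d)$ as a function of $-x$, and gives $d<0$ everywhere and $u(-a)>0>v(-a)$. This contradicts the condition $(1-w)u(-a)=wv(-a)$.

To prove existence, cut off both arguments $\zeta_{n,p}$ of $\rho$ at $\pm L$. The modified $\rho$ is bounded and still satisfies the monotonicity in (a). The equations can then be integrated from $x=a$ to $x=-a$ for any initial value $D(a)=t$, and $D-t$ is bounded uniformly in $t$. As $t\to\pm\infty$, both $\zeta_p(-a)$ and $-\zeta_n(-a)$ tend to $\mp\infty$. Some $t$ therefore satisfies the condition at the hot contact. It remains to bound this solution independently of $L$.

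Put $Y_p=\zeta_p$, $Y_n=-\zeta_n$ and $\tilde D=D-4\pi e\int_a^x\rho(0,0,x')\,dx'$. Taking difference quotients with respect to $\zeta_{n,p}=0$, we have
\[
Y_i'=\tilde D/\epsilon-g_iY_i+h_i,\qquad 0\le g_i\le\theta/T,\qquad \int|h_i|\,dx\le C,
\]
with $C$ independent of $L$ and $w$. Moreover, $\tilde D'\ge0$ wherever both $Y_i$ are positive. Equation~(\ref{split}) and $\delta_2=0$ give $\delta\le0$, so $Y_n\ge Y_p$.

Choose $B$ such that $BT_2/T_1-C>|\beta_1|+|\beta_2|$, and suppose that $Y_p(x_0)\ge B$ at some point. If $\tilde D(x_0)\ge0$, then to the right of $x_0$ the function $\tilde D$ stays nonnegative and both $Y_i$ stay at least $BT_2/T_1-C$. This violates the condition at $x=a$. If $\tilde D(x_0)\le0$, then to the left of $x_0$ the function $\tilde D$ stays nonpositive and both $Y_i$ stay at least $B-C$. This violates the condition at $x=-a$.

Hence $\zeta_p<B$, and by the electron--hole symmetry $\zeta_n<B$. It follows that $|\zeta_{n,p}|\le B+|\delta|$. Equations (\ref{slope}) and (\ref{split}) then give $|\delta'|\le C'(1+|\delta|)$ with $\delta(a)=0$, and Gronwall's inequality bounds $\delta$ and $\zeta_{n,p}$ independently of $L$ and $w$. For large $L$ the cutoff is inactive, and we have a solution of (\ref{ref}).

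Both $D'$ and $\int D\epsilon^{-1}dx$ are bounded uniformly in $w$, and therefore so is $t$. If $w\to w_0$, any limit point of $t(w)$ generates a solution for $w_0$, and by uniqueness it equals $t(w_0)$. The solution and its emf are thus continuous in $w$.

\section{Self-consistent temperature}
\label{appT}

The pair flux carries energy and can change $T(x)$. We show that under the conditions of Sec.~\ref{secN} the temperature nevertheless remains monotonic.

Let $\kappa>0$ be the thermal conductivity at zero partial currents, and put $H=\kappa\theta$. A pair carries the energy $\mathcal E=\delta+T(s_n+s_p)=\varepsilon_g+qT$. If the energy of recombination is released locally, the total energy flux $W=H+\mathcal EF$ is constant. Differentiating it, and using (\ref{inv}), we get
\begin{equation}
H'=\frac{qF}{\kappa}H+\mathcal ER,\qquad
\left(\frac{\delta}{T}\right)'=\frac{\mathcal E\theta}{T^2}-\frac{f_n+f_p}{T}.
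\label{heat}
\end{equation}
The first equation shows that the derivative of $\tilde H=H\exp(-\int^xqF/\kappa)$ has the sign of $R$.

Let $W\ge0$, and suppose that $H<0$ on a maximal interval. There $F=(W-H)/\mathcal E>0$, so $\delta/T$ decreases. At the left end, either $x=-a$ and $F(-a)>0$, which gives $\delta_1<0$, or $\tilde H$ falls from zero, which requires $R<0$ arbitrarily close to that end. In both cases $\delta<0$ on the whole interval, and $\tilde H$ does not increase. The interval therefore reaches $x=a$ with $F(a)>0$ and $\delta_2<0$, contrary to (\ref{bcF}).

Thus $W\ge0$ implies $\theta\ge0$. By reflecting $x$, we see that $W\le0$ would imply $\theta\le0$, which is impossible for $T_1>T_2$. Hence $\theta\ge0$ in every stationary state.

The bounds (\ref{univ}) and (\ref{intr}), and the bounds (\ref{qn}) for uniform doping, involve only $T_1$ and $T_2$. They therefore hold with the full heat balance. They also remain sharp, because in the extreme states $F=0$ and the temperature is set by ordinary heat conduction.

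\begin{thebibliography}{99}
\bibitem{GTLL} Yu. G. Gurevich, O. Yu. Titov, G. N. Logvinov, and O. I. Lyubimov, Phys. Rev. B \textbf{51}, 6999 (1995).
\bibitem{Anselm} A. I. Anselm, \emph{Introduction to Semiconductor Theory} (Mir, Moscow, 1981).
\bibitem{G02} Yu. G. Gurevich, G. N. Logvinov, I. N. Volovichev, G. Espejo, O. Yu. Titov, and A. Meriuts, arXiv:cond-mat/0201162 (2002).
\bibitem{Konin07} A. Konin, Fiz. Tekh. Poluprovodn. \textbf{41}, No. 3 (2007).
\bibitem{FA} M. S. Foster and I. L. Aleiner, Phys. Rev. B \textbf{79}, 085415 (2009).
\bibitem{PS} A. S. Petrov and D. Svintsov, arXiv:2412.05981 (2024).
\bibitem{BS} J.-H. Bahk and A. Shakouri, Appl. Phys. Lett. \textbf{105}, 052106 (2014).
\bibitem{Burke} P. G. Burke, B. M. Curtin, J. E. Bowers, and A. C. Gossard, Nano Energy \textbf{12}, 735 (2015).
\bibitem{Tauc} J. Tauc, \emph{Photo and Thermoelectric Effects in Semiconductors} (Pergamon, Oxford, 1962).
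\bibitem{Konin11} A. Konin, Fiz. Tekh. Poluprovodn. \textbf{45}, No. 5 (2011).
\bibitem{Span} G. Span, M. Wagner, T. Grasser, and L. Holmgren, Phys. Status Solidi RRL \textbf{1}, 241 (2007).
\bibitem{Bakan} G. Bakan, N. Khan, H. Silva, and A. Gokirmak, Sci. Rep. \textbf{3}, 2724 (2013).
\bibitem{Wais} M. Wais, K. Held, and M. Battiato, arXiv:1710.07549 (2017).
\bibitem{GS} H. J. Goldsmid and J. W. Sharp, J. Electron. Mater. \textbf{28}, 869 (1999).
\bibitem{Tomczak} J. M. Tomczak, K. Haule, T. Miyake, A. Georges, and G. Kotliar, Phys. Rev. B \textbf{82}, 085104 (2010); J. M. Tomczak, arXiv:1802.07220 (2018), Eq.~(19).
\bibitem{Strandberg} R. Strandberg, J. Appl. Phys. \textbf{117}, 055105 (2015).
\bibitem{Smith} H. L. Smith, \emph{Monotone Dynamical Systems} (American Mathematical Society, Providence, 1995), Chap.~3.
\end{thebibliography}
\end{document}
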